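# Exact retention of types, stability and Hopf bifurcations of fixed points in positivity-preserving discretized dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tropical discretization of a positive dynamical system depends on how the vector field is split into two positive parts. We show that, in two dimensions, one splitting can retain the type and stability of every fixed point for all time steps and all parameter values. Apart from a codimension-three degeneracy, this is possible if and only if no Hopf point has a Jacobian with zero diagonal. On compact sets of fixed points, the sign of the first Lyapunov coefficient can be retained as well, so that Hopf curves and Bautin points do not move. In three or more dimensions we characterize the splittings that retain a Hopf point and show that generically there are none. Explicit subtraction-free schemes are given for the Sel'kov and Lengyel–Epstein models.

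## 1 Introduction

Ultradiscretization [1] converts a subtraction-free difference equation into a max-plus equation. To apply it to a differential equation, one first needs a difference scheme that keeps the variables positive, and Murata's tropical discretization [2] is a standard choice. The resulting map has the same fixed points as the differential equation, but their types and stability may change with the time step $\tau$.

Ohmori and Yamazaki studied this problem for one-dimensional bifurcations [3] and then for two-dimensional systems [4]. For a given splitting of the vector field, they expressed type and stability through the signs of polynomials in $\tau$. In both of their examples, the Neimark–Sacker curve moves away from the Hopf curve as $\tau$ grows.

Other schemes have related limitations. A non-standard scheme with sequential updates generally shifts Hopf points by $O(\tau)$ [5], and general one-step methods shift Bautin (generalized Hopf) points [6]. Kahan's method and implicit central differences retain linear stability [7], but are not positive for every step. Positive schemes retaining stability for every step have been constructed for hyperbolic fixed points [8, 9, 10]. In particular, Hoang [9] adds a common term $mx_i$ to both parts of the vector field. His condition $m\ge|\lambda|^2/(2|\mathrm{Re}\,\lambda|)$ on the stable eigenvalues $\lambda$ diverges at a Hopf point.

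In this letter we use the same freedom, but we also tune the *difference* between the terms added to the two equations. This removes the shift exactly, for all $\tau$ at once, and we identify the obstruction to doing so (result [R-1]). Tuning second derivatives also fixes the Bautin points ([R-2]). We then show that exact retention generically fails in higher dimensions ([R-3]). Finally, we treat the two examples of [4] and answer the question raised there about the relation to the sequential scheme ([R-4]).

## 2 General results

Consider a smooth family

$$\frac{d\mathbf x}{dt}=\mathbf F(\mathbf x,\mathbf p),\qquad(\mathbf x,\mathbf p)\in\Omega=\mathbb R_{>0}^2\times U,$$

where $U$ is an open set of parameters. A *splitting* is a decomposition $\mathbf F=\mathbf f-\mathbf g$ into positive smooth functions on $\Omega$, independent of $\tau$. Put $h_i=g_i/x_i$ and $s=1/\tau$. The tropical discretization is $\mathbf x_{n+1}=\Phi(\mathbf x_n)$, where

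$$\Phi_i=x_i\,\frac{x_i+\tau f_i}{x_i+\tau g_i}=x_i+\frac{F_i}{s+h_i}.\tag{1}$$

We allow $0<\tau\le\infty$. Choosing a splitting is the same as choosing smooth functions $h_i>\max(0,-F_i/x_i)$. The fixed points of the flow and of the map form the same set $E=\{\mathbf F=0\}\subset\Omega$.

Let $J=(D_{ij})=(\partial_jF_i)$ have trace $T$ and determinant $\Delta$. These are functions on all of $\Omega$, as are

$$Q=T^2-4\Delta,\qquad d=\tfrac12(D_{11}-D_{22}).$$

At a fixed point, put $\sigma_i=s+h_i$, $\sigma=(\sigma_1+\sigma_2)/2$ and $\delta=h_1-h_2$. The Jacobian of $\Phi$ is $J_\tau=I+\mathrm{diag}(\sigma_i^{-1})J$. Its trace $T'$, determinant $\Delta'$ and discriminant $Q'=T'^2-4\Delta'$ satisfy

$$\sigma_1\sigma_2(\Delta'-T'+1)=\Delta,\tag{2}$$

$$\sigma_1\sigma_2(\Delta'-1)=\sigma T-\delta d+\Delta,\tag{3}$$

$$(\sigma_1\sigma_2)^2Q'=\sigma^2Q-2\sigma T\delta d+\delta^2(d^2+\Delta).\tag{4}$$

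Up to positive factors, (3) and (4) are the polynomials $\alpha\tau+\beta$ and $P_{nd}(\tau)$ of [4].

Let $\lambda_j$ be the eigenvalues of $J$, and let $\mu_j$ be the multipliers, that is, the eigenvalues of $J_\tau$. A splitting *retains stability* if, at every point of $E$ and for every $\tau$, the multipliers can be numbered so that

$$\mathrm{Re}\,\mu_j>0,\qquad\mathrm{sgn}(|\mu_j|-1)=\mathrm{sgn}\,\mathrm{Re}\,\lambda_j\qquad(j=1,2).$$

It is *faithful* if, in addition, $\mathrm{sgn}\,Q'=\mathrm{sgn}\,Q$. All signs take values in $\{-,0,+\}$. A faithful splitting therefore retains saddles, nodes, spirals, their stability and all the boundaries between them, and it creates no flip bifurcation of a fixed point.

### 2.1 Type of the fixed point

Let $w$ be a smooth function on $\Omega$, to be fixed below. We take

$$h_i=c+\eta_i,\qquad\eta_1=-\eta_2=\tfrac12Qw\ \text{ on }E,\tag{5}$$

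with $c$ and $\eta_i$ smooth on $\Omega$. Then $\sigma=s+c$ and $\delta=Qw$ on $E$, and (4) factorizes:

$$(\sigma_1\sigma_2)^2Q'=Q\left[\sigma^2-2\sigma Twd+Qw^2(d^2+\Delta)\right].\tag{6}$$

Suppose that, throughout $\Omega$,

$$c>\sum_i\Big(|\eta_i|+\frac{|F_i|}{x_i}\Big)+\|J\|+2|Twd|+|w|\,|Q(d^2+\Delta)|^{1/2}.\tag{7}$$

Then (5) is a splitting, and the bracket in (6) is positive for every $s\ge0$. Hence $\mathrm{sgn}\,Q'=\mathrm{sgn}\,Q$. Moreover $\sigma_i>\|J\|$, so $|\mu_j-1|<1$ and $\mathrm{Re}\,\mu_j>0$.

### 2.2 Stability

By (2), $(\mu_1-1)(\mu_2-1)$ has the sign of $\Delta$. When $\mathrm{Re}\,\mu_j>0$, there are three cases.

- (i) If $\Delta<0$, the multipliers are positive and lie on opposite sides of $1$.
- (ii) If $\Delta=0$, they are $1$ and $\Delta'$.
- (iii) If $\Delta>0$, they are complex conjugate, or positive and on the same side of $1$. In either case $|\mu_j|-1$ has the sign of $\Delta'-1$.

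Stability is therefore retained provided that

$$\mathrm{Re}\,\mu_j>0\ \text{ on }E,\qquad\mathrm{sgn}(\Delta'-1)=\mathrm{sgn}\,T\ \text{ on }E_+=E\cap\{\Delta\ge0\}.\tag{8}$$

Suppose that $w$ and another smooth function $v$ satisfy

$$1+4wd=Tv\quad\text{on }E_+.\tag{9}$$

Substituting $\Delta=(T^2-Q)/4$ and $\delta=Qw$ into (3) gives

$$\sigma_1\sigma_2(\Delta'-1)=T\left[\sigma+\tfrac14(T-Qv)\right]\quad\text{on }E_+.\tag{10}$$

Let $c_0$ be the right side of (7) plus $|T-Qv|$. Every smooth $c>c_0$ then gives a faithful splitting. Such a $c$ exists because $c_0$ is continuous.

It remains to solve (9). Assume that no point of $E_+$ has $D_{11}=D_{22}=0$. Let $\chi(t)=e^{1/t}$ for $t<0$ and $\chi(t)=0$ otherwise. Then

$$\Theta=d^2+T^2+|\mathbf F|^2+\chi(\Delta)$$

is positive on $\Omega$, and $w=-d/(4\Theta)$, $v=T/\Theta$ solve (9).

Conversely, at a fixed point with $D_{11}=D_{22}=0<\Delta$, every splitting gives $T'=2$ and $\Delta'=1+\Delta/(\sigma_1\sigma_2)>1$. We have proved the following.

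> **[R-1]** (a) If no fixed point satisfies $D_{11}=D_{22}=0$ and $\Delta\ge0$, the family has a faithful splitting.
>
> (b) A fixed point with $D_{11}=D_{22}=0<\Delta$ has purely imaginary eigenvalues, but becomes an unstable spiral for every splitting and every $\tau$.

Only the codimension-three case $D_{11}=D_{22}=\Delta=0$ is left undecided. Case (b) occurs at any Hopf point of a predator–prey system with $F_2=x_2\varphi(x_1)$.

For ultradiscretization one wants *subtraction-free* functions, meaning quotients of polynomials with positive coefficients. Suppose that the family has a subtraction-free splitting $\mathbf f-\mathbf g$, and that $-D_{22}$ agrees on $E$ with a subtraction-free function $\rho$. Then it also has a faithful subtraction-free splitting.

Indeed, $w=-1/(4\rho)$ and $v=-1/(2\rho)$ solve (9). Take $\eta_1=-\eta_2=Qw/2$ everywhere. Each quantity whose absolute value enters $c_0$ is a difference $u_+-u_-$ of subtraction-free functions, and is bounded by $u_++u_-$. Hence $c_0$ has a subtraction-free majorant. Add $g_1/x_1+g_2/x_2+(\eta_1)_++(\eta_1)_-$ to this majorant to define $c$. Then $h_i-g_i/x_i$ is subtraction-free, and so are both parts of the new splitting.

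### 2.3 Direction of the bifurcation

We keep the hypothesis of [R-1](a) and the above $w$ built from $\Theta$. At a Hopf point ($T=0<\Delta$) we have

$$d=D_{11}\ne0,\qquad\delta=\Delta/d,\qquad D_{12}D_{21}=-(\Delta+d^2).$$

The multipliers are $e^{\pm\mathrm i\theta}$ with $0<\theta<\pi/2$, so there is no strong resonance. The direction of the bifurcation is decided by the first Lyapunov coefficient $\ell_1$ [11]. We now choose the derivatives of $\eta_i$ so as to retain its sign.

**(i) A formula for $\ell_1$.** We first put the standard normal form calculation into a convenient form. Let $\xi$ be the displacement from the fixed point, and let a superscript $(j)$ denote the Taylor term of degree $j$ in $\xi$.

Choose a positive definite $\Sigma$ with $J_\tau\Sigma J_\tau^{\mathsf T}=\Sigma$, and define the average of quadratic forms by $\langle\xi_i\xi_j\rangle=\Sigma_{ij}$. Up to a positive factor, this is the mean over a circle in a complex coordinate $z$ in which $J_\tau$ is a rotation. There is a near-identity change $\Psi$ with

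$$\Phi\circ\Psi=\Psi\circ\mathcal N,\qquad\mathcal N(z)=e^{\mathrm i\theta}z(1+\kappa|z|^2)+O(|z|^4),\qquad\ell_1=\mathrm{Re}\,\kappa.$$

Put $L=\log\det D\Phi$ and $\Gamma=\log\det D\Psi$. The chain rule gives

$$L\circ\Psi=\Gamma\circ\mathcal N-\Gamma+4\ell_1|z|^2+O(|z|^3).$$

The mean of $\Gamma\circ\mathcal N-\Gamma$ over a circle is $O(|z|^3)$. Averaging the quadratic terms of the conjugacy gives $(I-J_\tau)\langle\Psi^{(2)}\rangle=\langle\Phi^{(2)}\rangle$. Thus $\ell_1$ is a positive multiple of

$$\mathcal L_\tau=\langle L^{(2)}\rangle+L^{(1)}\big((I-J_\tau)^{-1}\langle\Phi^{(2)}\rangle\big).\tag{11}$$

For the flow, with normal form $\mathcal N$, the corresponding identity is $T\circ\Psi=\mathrm{div}\,\mathcal N+\mathcal N\cdot\nabla\Gamma$. The same averaging shows that $\ell_1$ is a positive multiple of

$$\mathcal L=\langle T^{(2)}\rangle_0-T^{(1)}\big(J^{-1}\langle\mathbf F^{(2)}\rangle_0\big),\tag{12}$$

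where $\langle\cdot\rangle_0$ uses a positive definite $\Sigma_0$ with $J\Sigma_0$ skew-symmetric.

We take

$$\Sigma_0=\begin{pmatrix}-D_{12}&d\\d&D_{21}\end{pmatrix},\qquad\Sigma=\begin{pmatrix}-D_{12}\sigma_2&d\sigma\\d\sigma&D_{21}\sigma_1\end{pmatrix}=\sigma\Sigma_0+\frac\delta2\begin{pmatrix}D_{12}&0\\0&D_{21}\end{pmatrix}.$$

The traceless part of $J_\tau$ times $\Sigma$ is skew-symmetric, and $\Delta'=1$, so $\Sigma$ is invariant. Also $\det\Sigma_0=\Delta>0$ and $\det\Sigma=\Delta(\sigma_1\sigma_2-\Delta/4)>0$. Both matrices are thus definite, with the sign of $D_{21}$. This common sign multiplies (11) and (12) alike, so we omit it.

**(ii) Exact matching.** Suppose that at the Hopf point

$$h_i=h_i(\bar{\mathbf x})+e_i(\xi)+O(|\xi|^3),$$

where $e_1,e_2$ are quadratic forms. We claim that they can be chosen so that $\mathcal L_\tau=\mathcal L$ for every $\sigma$.

From (1),

$$\det D\Phi=1+\frac{W}{(s+h_1)(s+h_2)},\qquad W=(s+h_2)G_{11}+(s+h_1)G_{22}+\det G,$$

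where $G_{ij}=\partial_jF_i-F_i\,\partial_jh_i/(s+h_i)$. Treating $\sigma_i$, $d$ and $D_{ij}$ as constants, we find $W=W_0+W_1+W_2+O(|\xi|^3)$, with

$$W_0=\sigma_2\,\partial_1F_1+\sigma_1\,\partial_2F_2+\det(\partial_jF_i),$$

$$W_1=-d\,e_1-\frac{(J\xi)_1}{\sigma_1}\big[(\sigma_2-d)\,\partial_1e_1-D_{21}\,\partial_2e_1\big].$$

The term $W_2$ is obtained from $W_1$ by exchanging the indices, which replaces $d$ by $-d$. By (3), $W_0$ vanishes at the fixed point. Since $\Phi^{(2)}=\mathrm{diag}(\sigma_i^{-1})\mathbf F^{(2)}$, formula (11) becomes

$$\sigma_1\sigma_2\mathcal L_\tau=\langle W_0^{(2)}\rangle-W_0^{(1)}\big(J^{-1}\langle\mathbf F^{(2)}\rangle\big)-\frac{\langle(W_0^{(1)})^2\rangle}{2\sigma_1\sigma_2}+\langle W_1\rangle+\langle W_2\rangle.\tag{13}$$

Regard (13) as a function of $\sigma$, with $\sigma_{1,2}=\sigma\pm\delta/2$. Both $W_0$ and $\Sigma$ are affine in $\sigma$, with leading coefficients $\mathrm{div}\,\mathbf F$ and $\Sigma_0$. The first two terms therefore form a polynomial of degree at most two whose $\sigma^2$ coefficient is $\mathcal L$. The third term is a polynomial of degree at most three divided by $\sigma_1\sigma_2$, and its poles are simple because $\delta\ne0$. Consequently,

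$$\sigma_1\sigma_2(\mathcal L_\tau-\mathcal L)-\langle W_1\rangle-\langle W_2\rangle\in\mathrm{span}\{\sigma,\,1,\,\sigma_1^{-1},\,\sigma_2^{-1}\},\tag{14}$$

and this function does not depend on $e_1,e_2$.

To compute $\langle W_1\rangle$, we use

$$\langle(J\xi)_1\xi_1\rangle=\tfrac12D_{12}\Delta,\qquad\langle(J\xi)_1\xi_2\rangle=-\Delta\big(\sigma_1+\tfrac d2\big),\qquad\sigma_2-d=\sigma_1-\frac{\Delta+d^2}{d}.$$

This gives the following coefficients of $\langle W_1\rangle$.

| $e_1$ | $\sigma_1$ | $1$ | $\sigma_1^{-1}$ |
|---|---|---|---|
| $\xi_1^2/D_{12}$ | $d$ | $-2\Delta$ | $\Delta(\Delta+d^2)/d$ |
| $-\xi_2^2/D_{21}$ | $d$ | $2\Delta$ | $d\Delta$ |
| $\xi_1\xi_2$ | $\Delta-d^2$ | $-\Delta^2/d$ | $-\Delta(\Delta+d^2)$ |

The determinant of this array is $-3\Delta^3(\Delta+2d^2)/d\ne0$. Hence $e_1\mapsto\langle W_1\rangle$ is an isomorphism onto $\mathrm{span}\{\sigma_1,1,\sigma_1^{-1}\}$. By symmetry, $e_2\mapsto\langle W_2\rangle$ is an isomorphism onto $\mathrm{span}\{\sigma_2,1,\sigma_2^{-1}\}$.

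Choose $e_2$ so that $\langle W_2\rangle$ cancels precisely the $\sigma_2^{-1}$ term of (14), and choose $e_1$ to cancel the rest. Then $\mathcal L_\tau=\mathcal L$, as claimed. The Hessians $P_i$ of these $e_i$ are rational in the derivatives of $\mathbf F$ up to order three. They extend smoothly to a neighborhood of the Hopf points in $\Omega$, and they do not depend on $\sigma$.

**(iii) Construction for the whole family.** Let $K\subset E$ be compact. Assume that each point of $K$ with $T=\Delta=0$ is a nondegenerate Bogdanov–Takens point [11]. This means that, in linear coordinates in which $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,

$$\partial_1^2F_2\ne0,\qquad\partial_1T\ne0.$$

By (12), $\Lambda=\Delta\mathcal L$ extends continuously to the compact set $K_0=K\cap\{T=0,\ \Delta\ge0\}$. At a Bogdanov–Takens point, $J\Sigma_0=0$ and $\Sigma_0\neq0$. In the above coordinates $\Sigma_0$ is therefore a nonzero multiple of $\mathrm{diag}(1,0)$, and $\Lambda$ is a nonzero multiple of $(\partial_1T)(\partial_1^2F_2)$. Thus the Bautin set $B=K_0\cap\{\Lambda=0\}$ is compact and consists of Hopf points.

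Near $B$, put $\zeta=J^{-1}\mathbf F$. At a fixed point, $\zeta=\xi+O(|\xi|^2)$. With derivatives taken in $\mathbf x$, define

$$\eta_1^0=-\eta_2^0=\tfrac12Qw,\qquad\eta_i^1=\eta_i^0-\nabla\eta_i^0\cdot\zeta,\qquad\eta_i^2=\eta_i^1+\tfrac12\zeta^{\mathsf T}(P_i-\nabla^2\eta_i^1)\zeta.$$

At each fixed point near $B$, the function $\eta_i^2$ has value $\eta_i^0$, zero gradient and Hessian $P_i$. Use a cut-off function to obtain $\eta_i$ equal to $\eta_i^2$ on an open neighborhood $V$ of $B$, and equal to $\eta_i^0$ farther away. Then (5) still holds.

Choose $c>c_0$ equal to a constant $C$ near $K$. The constant $C$ may be arbitrarily large. The splitting is faithful, and by (ii), $\mathcal L_\tau=\mathcal L$ at all points of $K_0\cap V$.

For the remaining points, put $\varepsilon=1/\sigma\le1/C$ and write

$$\Phi=\mathrm{id}+\varepsilon\tilde{\mathbf F},\qquad\tilde F_i=\frac{F_i}{1+\varepsilon\eta_i},\qquad L=\varepsilon\tilde L.$$

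Then (11) is (12) with $(\mathbf F,T,\Sigma_0)$ replaced by $(\tilde{\mathbf F},\tilde L,\varepsilon\Sigma)$. This triple is smooth at $\varepsilon=0$, where it equals $(\mathbf F,T,\Sigma_0)$. It follows that $\det(D\tilde{\mathbf F})\,\mathcal L_\tau$ extends continuously to $K_0\times[0,\varepsilon_0]$ for some $\varepsilon_0>0$, with value $\Lambda$ at $\varepsilon=0$. Since $\Lambda\ne0$ on the compact set $K_0\setminus V$, a large $C$ makes the signs of $\mathcal L_\tau$ and $\mathcal L$ agree there for all $\tau$.

Finally, consider the normal form through degree five on $B$. The nonresonant coefficients of $\Phi$ are $O(\varepsilon)$, and their divisors are

$$\mu^j\bar\mu^l-\mu=\varepsilon\big[\mathrm i\sqrt\Delta\,(j-l-1)+O(\varepsilon)\big].$$

The normalizing transformations therefore converge to those of the flow. The second Lyapunov coefficient $\ell_2$ of the map, divided by $\varepsilon$, converges uniformly on $B$ to that of the flow. In summary:

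> **[R-2]** Assume the hypothesis of [R-1](a). Let $K\subset E$ be compact, with all its points satisfying $T=\Delta=0$ nondegenerate. Then there is a faithful splitting such that, at every Hopf point in $K$ and for every $0<\tau\le\infty$, the first Lyapunov coefficients of the flow and the map have the same sign. In particular, they vanish at exactly the same points. If $\ell_2\ne0$ at all these zeros, its sign can be retained as well.

By (10), $|\mu|^2-1$ is a positive smooth multiple of $T$ near a Hopf point. Each nondegenerate Hopf bifurcation in $K$ thus becomes a nondegenerate Neimark–Sacker bifurcation at the same parameter value. Its invariant circle appears on the same side as the limit cycle and has the same stability.

### 2.4 Higher dimensions

Formula (1) also applies to $N$ variables. Put $r_i=h_i(\bar{\mathbf x})$ and $R=\mathrm{diag}(r_i)$, so that $J_\tau=I+(s+R)^{-1}J$. Let $\mathcal H_N$ be the set of real matrices with simple eigenvalues $\pm\mathrm i\omega$, $\omega>0$, and all other eigenvalues in the open left half-plane.

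Let $J\in\mathcal H_N$. We use the Cayley transformation $\lambda=1/z+1/2$, where $z=\mu-1$. It maps the unit circle to the imaginary axis, and the multipliers to the roots of

$$\Pi(\lambda,s)=\det\big(\lambda-\tfrac12-J^{-1}(s+R)\big).$$

Suppose that a multiplier lies on the unit circle for infinitely many $\tau$. Then $\Pi(\lambda,s)$ and $\Pi(-\lambda,s)$ have infinitely many common zeros, so their real greatest common divisor $q$ is nonconstant.

The top-degree part of $q$ divides both $\det(\lambda-sJ^{-1})$ and $\det(\lambda+sJ^{-1})$. After normalization, it must be $\lambda^2+s^2/\omega^2$. Since $q(-\lambda,s)$ is also a greatest common divisor, $q$ is even in $\lambda$. Moreover, $q(\tfrac12,s)$ divides $\prod_l(s+r_l)$. Hence, for two indices $i\ne j$,

$$q=\lambda^2-\tfrac14+\frac{(s+r_i)(s+r_j)}{\omega^2}.\tag{15}$$

In the projective coordinates $(\lambda-\tfrac12:s:1)=(1:u:z)$, the relation $q\mid\Pi$ reads

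$$(u+r_iz)(u+r_jz)+\omega^2(1+z)\quad\text{divides}\quad\det(uI+zR-J).\tag{16}$$

Conversely, if (16) holds, then (15) has purely imaginary roots for all small $\tau$.

For real $z$, the eigenvalues of $J-zR$ have imaginary parts bounded by $\|J\|$. If $r_i=r_j$, then (16) would give imaginary parts $\pm\omega\sqrt{1+z}$, which are unbounded. So $r_i\ne r_j$.

Let $S_i=\{l:r_l=r_i\}$, and let $J[S_i]$ be the corresponding principal submatrix. Substitute $u=\nu-r_iz$ in (16) and compare the leading coefficients in $z$. This shows that $(r_j-r_i)\nu+\omega^2$ divides $\det(\nu-J[S_i])$. Thus $J[S_i]$ has the eigenvalue $\omega^2/(r_i-r_j)$. By symmetry, $J[S_j]$ has the opposite eigenvalue.

For $N\ge3$, such a coincidence is exceptional. Let $\mathcal R(J)$ be the product of the resultants of $\det(\nu-J[S])$ and $\det(\nu+J[S'])$ over all disjoint nonempty $S,S'$. The set $\mathcal H_N$ is the image of the analytic map

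$$(Y,\omega,J_s)\mapsto Y\left[\begin{pmatrix}0&-\omega\\\omega&0\end{pmatrix}\oplus J_s\right]Y^{-1}$$

on the connected open set where $\det Y>0$, $\omega>0$ and $J_s$ is stable. It therefore suffices to find one $J\in\mathcal H_N$ with $\mathcal R(J)\ne0$.

Take $J=-I+\sec(\pi/N)Z$, where $Z$ is the cyclic shift matrix with one entry negated. Since the eigenvalues of $Z$ are the $N$th roots of $-1$, we have $J\in\mathcal H_N$. Every proper principal submatrix has only the eigenvalue $-1$, so $\mathcal R(J)\ne0$. We obtain the following.

> **[R-3]** Let $J\in\mathcal H_N$. A multiplier lies on the unit circle for infinitely many $\tau$ if and only if (16) holds for some $i\ne j$. This requires two disjoint principal submatrices of $J$ to have opposite nonzero real eigenvalues. For $N\ge3$ and $J$ in an open dense subset of $\mathcal H_N$, every splitting makes the fixed point hyperbolic for all but finitely many $\tau$.

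For $N=2$, the required coincidence is $D_{11}=-D_{22}\ne0$, which holds at every Hopf point outside case [R-1](b). It never holds for a single feedback loop with self-degradation, such as the Goodwin oscillator, because the proper principal submatrices then have only negative eigenvalues.

## 3 Applications

We treat the two models considered in [4], with $a,b>0$.

(1) *Sel'kov model.* The usual splitting is

$$f_1=(a+x^2)y,\qquad g_1=x,\qquad f_2=b,\qquad g_2=(a+x^2)y.$$

Put $k=1$, $\rho=a+x^2$ and $m=2x^2/(a+x^2)$.

(2) *Lengyel–Epstein model.* The usual splitting is

$$f_1=a,\qquad g_1=x+\frac{4xy}{1+x^2},\qquad f_2=bx,\qquad g_2=\frac{bxy}{1+x^2}.$$

Put $k=5$, $\rho=bx/(1+x^2)$ and $m=8x^2/(1+x^2)$.

At the unique fixed point of either model,

$$h_1=k,\qquad h_2=\rho=-D_{22},\qquad\Delta=k\rho,\qquad T=m-k-\rho.$$

Both spirals and nodes occur, since $Q>0$ for large $\rho$.

Now add $x\phi_1$ to both $f_1$ and $g_1$, and add $y\phi_2$ to both $f_2$ and $g_2$. We consider two subtraction-free choices:

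$$\text{(A)}\quad\phi_1=\rho,\quad\phi_2=0;\qquad\qquad\text{(B)}\quad\phi_1=\rho+\frac{m(k+\rho)}{2\rho},\quad\phi_2=\frac{m^2+(k+\rho)^2}{4\rho}.$$

They give $\delta=k$ and $\delta=k-T^2/(4\rho)$, respectively. In both cases $\sigma_1\ge k+\rho>-T$, $\sigma_2\ge\rho$ and $\delta\le k$. Therefore

$$\sigma_1\sigma_2\Delta'=\sigma_2(\sigma_1+T)+\rho(k-\delta)>0,\qquad\sigma_1\sigma_2T'=\sigma_2(\sigma_1+T)+\sigma_1\sigma_2-\rho\delta>0,$$

and the multipliers have positive real parts.

For (A), we get $\Delta'=1+T/\sigma_1$. By (8), stability is retained for all $a,b,\tau$. The discretized Sel'kov model is

$$x_{n+1}=\frac{x_n+\tau(a+x_n^2)(x_n+y_n)}{1+\tau(1+a+x_n^2)},\qquad y_{n+1}=\frac{y_n+\tau b}{1+\tau(a+x_n^2)}.$$

The discretized Lengyel–Epstein model is

$$x_{n+1}=\frac{x_n+\tau\left(a+\frac{bx_n^2}{1+x_n^2}\right)}{1+\tau\left(1+\frac{4y_n+bx_n}{1+x_n^2}\right)},\qquad y_{n+1}=\frac{y_n+\tau bx_n}{1+\tau\frac{bx_n}{1+x_n^2}}.$$

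For every $\tau$, their stability boundaries are exactly the Hopf curves

$$b^2=\tfrac12\big(1-2a\pm\sqrt{1-8a}\big)\qquad\text{and}\qquad b=\frac{3a}{5}-\frac{25}{a}.$$

With the usual splittings, these boundaries drift to $b=\sqrt a$ and $a=5\sqrt{5/3}$ as $\tau\to\infty$ [4].

For (B), we have $\sigma_2\ge\rho+(k+\rho)^2/(4\rho)\ge k+\rho$, and

$$\sigma_1\sigma_2(\Delta'-1)=T\Big(\sigma_2+\frac T4\Big),\qquad(\sigma_1\sigma_2)^2Q'=Q\Big[\Big(\sigma_2+\frac T4\Big)^2+k\Big(\sigma_2-\frac\rho4\Big)\Big].$$

The factors multiplying $T$ and $Q$ are positive. Hence (B) is faithful for all $a,b>0$.

Result [R-2] also applies to both models on any compact parameter set. The Lengyel–Epstein model has a Bautin point at $(a/5)^2=(27+\sqrt{769})/4$ [12], and the splitting of [R-2] keeps it there for every $\tau$.

Finally, we turn to the sequential scheme of [5], whose relation to (1) was left open in [4]. It differs from (1) by evaluating $f_2$ and $h_2$ at the updated value of $x_1$. Its Jacobian at a fixed point is

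$$I+\begin{pmatrix}\sigma_1&0\\-D_{21}&\sigma_2\end{pmatrix}^{-1}J,$$

whose trace and determinant are

$$T''=T'+\frac{D_{12}D_{21}}{\sigma_1\sigma_2},\qquad\Delta''=\Delta'+\frac{D_{12}D_{21}}{\sigma_1\sigma_2}.\tag{17}$$

In particular, (2) is unchanged. The choice $h_i=c-D_{ii}/2$ gives

$$\sigma_1\sigma_2(\Delta''-1)=(s+c)T.$$

For a sufficiently large smooth function $c$, this is a splitting with $|\mu_j-1|<1$, so (8) applies.

On the other hand, at a fixed point with $Q=0$, every splitting gives

$$(\sigma_1\sigma_2)^2(T''^2-4\Delta'')=-2\sigma Td(\delta+d)+d^2(\delta+d)^2+\tfrac14T^2\delta^2.$$

If $Td\ne0$, this is a nonzero affine function of $\sigma$. Therefore:

> **[R-4]** The two schemes are related by (17). For the sequential scheme, every planar family has a splitting that retains stability, even in case [R-1](b). However, at a point of the node–spiral boundary with $D_{11}^2\ne D_{22}^2$, any splitting keeps the multipliers equal for at most one value of $\tau$.

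## 4 Conclusion

In two dimensions, the changes of type and stability described in [4] can be eliminated by the choice of splitting. Outside a codimension-three degeneracy, the only obstruction is a Hopf point whose Jacobian has zero diagonal. The directions of the Hopf bifurcations and the positions of the Bautin points can be retained too, for all time steps including $\tau=\infty$. In three or more dimensions, no splitting retains a generic Hopf point for more than finitely many time steps.

These results concern neighborhoods of fixed points. They do not address global bifurcations or the max-plus limit, and the splitting of [R-2] is shown only to be smooth, not subtraction-free.
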